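# Finitely Many Samples Give the Optimal Fixed-Price Guarantee in Bilateral Trade

Claude

*Autonomous unpublished manuscript*

## Abstract

We study welfare maximization in bilateral trade when the designer must post a price after seeing only samples of the traders' values. A designer who knows both value distributions can guarantee a fraction $\beta=0.738024\ldots$ of the optimal welfare, and no more [JGC26, LSD+26]. The sample-based mechanisms of Cai and Wu [CW23] do not exceed $1-1/e\approx0.632$, however many samples they receive.

We show that, in the worst case, finitely many samples are worth exactly as much as the full prior. There are an absolute constant $N$ and a randomized fixed-price mechanism that uses $N$ samples from each trader and obtains at least $\beta$ times the optimal welfare on every instance. The guarantee has no error term and assumes only finite means.

Samples from both sides are necessary. With $N$ samples from the seller alone, the optimal ratio is strictly below $\beta$, and we determine its exact exponential rate of convergence: the gap is $a^{N+o(N)}$ for a constant $a\in(0,1)$. Thus $\Theta(\log(1/\varepsilon))$ seller samples are necessary and sufficient for ratio $\beta-\varepsilon$. Finally, a closed-form mechanism with two seller samples has ratio at least $0.64$, which exceeds that of every quantile mechanism.

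## 1 Introduction

In bilateral trade, a seller holds one item and has a private value $S$ for it, and a buyer has an independent private value $B$. Efficiency asks that the item change hands whenever $B>S$. In general this is incompatible with incentives, voluntary participation and budget balance [MS83]. If truthfulness must be a dominant strategy, and participation and exact budget balance must hold in every realization, the designer can essentially only post a random price [HR87]. The worst-case fraction of the optimal welfare that a posted price can guarantee was recently found to be $\beta=0.738024\ldots$ [JGC26, LSD+26].

The mechanisms that reach $\beta$ need an entire value distribution as input. Cai and Wu [CW23] asked what can be guaranteed from a fixed, finite number of samples. For one seller sample the answer is $1/2$ [DFL+21, LRW23]. For more samples, Cai and Wu optimized over mechanisms that post a random order statistic. These obtain $0.531$ with two samples and $1-1/e-\varepsilon$ with $O(\varepsilon^{-5})$ samples, and they cannot exceed $1-1/e$. How much does the designer lose by having samples in place of distributions?

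### 1.1 Our Contributions

Our main result is that the worst-case loss is zero.

> **Contribution 1:** There is an absolute constant $N$ such that a fixed-price mechanism with $N$ samples from each side has approximation ratio exactly $\beta$ (Theorem 3.1).

No fixed-price mechanism does better, even with both priors. Exact attainment is unexpected. The worst-case seller has a continuous part and an unknown scale, and against this seller the price must have one specific density on a whole interval. No finite sample reveals that density. Our mechanism does not learn it. Instead, the sampling errors cancel exactly in expectation at the worst-case sellers, and for all other sellers they are smaller than the available slack. The proof uses compactness and gives no explicit value of $N$.

With full information, one side's distribution suffices to reach $\beta$ [CW23, LRW23]. With samples this is false. Buyer samples alone give no constant ratio [CW23], and seller samples alone always fall short.

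> **Contribution 2:** Let $\beta_N$ be the optimal ratio with $N$ seller samples. Then $\beta_N<\beta$ for every $N$, and $(\beta-\beta_N)^{1/N}\to a$, where $a\in(0,1)$ is the probability that the worst-case seller has value zero (Theorem 5.2).

Numerically $a\approx0.49$, a value that we do not use. Our last result is an explicit mechanism for the smallest open sample size.

> **Contribution 3:** Two seller samples give ratio at least $0.64>1-1/e$ (Theorem 5.1).

| Samples | Previous guarantee | This paper |
|---|---|---|
| two from the seller | $0.531$ | $0.64$ |
| $N$ from the seller | $1-1/e-O(N^{-1/5})$ | $\beta-a^{N+o(N)}$, optimal |
| a constant number from each side | below $1-1/e$ | $\beta$, optimal |

**Techniques.** The price distribution of a mechanism with finitely many seller samples is a polynomial in the seller's distribution. Conversely, every uniformly positive polynomial comes from such a mechanism. We build a suitable polynomial in three steps.

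1. We prove a stability theorem: a seller at distance $\Delta$ from the worst-case sellers leaves slack of order at least $\Delta^2$.
2. Near a worst-case seller, an optimal price distribution is a rational function of the seller's distribution. By solving a convolution equation, we replace it by a polynomial with error $O(\Delta^3)$.
3. We glue the local polynomials with an error that is an arbitrarily small multiple of $\Delta^2$.

The construction needs a rough idea of the scale of the values. The buyer's samples supply it when the seller's samples fail to.

### 1.2 Related Work

**Fixed-Price Mechanisms.** Blumrosen and Dobzinski [BD21] obtained $1-1/e$ by posting a random quantile of the seller's distribution, and no quantile mechanism does better [KPV22]. The optimal ratio was placed in $[0.72,0.7381]$ by [CW23], concurrently with [LRW23], and was then determined in [JGC26, LSD+26]. Bayesian incentive compatible mechanisms can exceed $\beta$ [DS26].

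Section 3.1 builds on this work. Lemma 3.1 is the seller-side counterpart of the price density and equalizing distribution of [LRW23]. The shape of the worst-case instance is known from [JGC26, LSD+26]. To derive it in our coordinates we use first-order conditions, as in [JGC26], and a logarithmic change of variables that makes the problem concave, as in [LSD+26]. We repeat the derivation because we need a quantitative stability estimate.

**Sample-Based Mechanism Design.** Single-sample guarantees for trade appear in [DFL+21, KPV22, LRW23], and Bayesian mechanisms with samples in [DMS+25, SLW26]. For the classical prophet inequality, one sample per distribution attains the optimal ratio $1/2$ [RWW20]. For its main variants, constantly many samples come within $\varepsilon$ of the optimal ratio [CZ24]. Turning positive polynomials into exact sampling procedures goes back to Bernstein and Pólya. It underlies Bernoulli factories [KO94, NP05], which were brought to mechanism design in [DHKN17]. A factory may use an unbounded number of samples, whereas our mechanism uses a fixed number.

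## 2 Preliminaries

**Bilateral Trade.** The values $S\sim F$ and $B\sim F_B$ are independent and nonnegative, with finite means. Write $m=\mathbb E S$. Atoms are allowed, and we identify a distribution with its right-continuous c.d.f. At price $p$, trade occurs if and only if $S\le p\le B$.

**Sample-Based Mechanisms.** A mechanism maps samples and internal randomness to a price. The samples are independent of each other and of $(S,B)$. Every such mechanism is dominant-strategy incentive compatible, individually rational and budget balanced in every realization.

**Welfare and Approximation Ratio.** Let
$$\mathrm{ALG}=\mathbb E\big[S+(B-S)\mathbf 1[S\le p\le B]\big],\qquad \mathrm{OPT}=\mathbb E\max(S,B).$$
The ratio of a mechanism is the infimum of $\mathrm{ALG}/\mathrm{OPT}$ over instances. Let $\beta$ be the optimal ratio when both distributions are known, and put $\kappa=(1-\beta)/\beta$. Our proofs use only $0.72\le\beta\le0.74$ [CW23], which gives $0.35<\kappa<0.39$.

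**Surplus.** Define
$$L(x)=\int_0^xF=\mathbb E(x-S)^+,\qquad \Gamma_b(p)=\big(L(p)+(b-p)F(p)\big)\mathbf 1[p\le b].$$
Then $x-m\le L(x)\le xF(x)$. The quantity $\Gamma_b(p)\in[0,b]$ is the expected gain from trade at price $p$ with a buyer of value $b$. It is nondecreasing in $p$ on $[0,b]$. For a measure $\mu$ on prices, let
$$g(b)=\int\Gamma_b\,d\mu,\qquad D(b)=g(b)-\beta L(b)+(1-\beta)m=g(b)-\beta\big(L(b)-\kappa m\big).$$
We call $D$ the *surplus*. If $\mu$ is the law of the price, then $\mathrm{ALG}-\beta\,\mathrm{OPT}=\mathbb E D(B)$. For every $\mu\ge0$,
$$D(b)\ge(1-\beta)m-\beta b.\tag{1}$$

**Notation.** We use the distance $W(F,F')=\int_0^\infty|F-F'|$, and write $|\mu|$ for total mass. The letters $c,C$ denote positive constants that may change from line to line and never depend on the instance.

## 3 An Optimal Mechanism with Finitely Many Samples

**Theorem 3.1.** *There are an integer $N$ and a mechanism with $N$ samples from each side such that $\mathrm{ALG}\ge\beta\,\mathrm{OPT}$ on every instance.*

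We first describe the hardest sellers. We then state the guarantee available when the scale is roughly known, and deduce the theorem from it.

### 3.1 Characterizing the Worst-Case Seller

Where $L(x)>0$, let $J(x)=\int_x^\infty L^{-2}$.

**Lemma 3.1.**

(a) *If $L(p)>0$, then $\int_{b>p}\Gamma_b(p)J(b)\,dF(b)+F(p)=1$. Hence every finite measure $\mu$ with a density on $\{L>0\}$ satisfies $|\mu|=\int gJ\,dF+\int F\,d\mu$.*

(b) *Let $L(r)>0$ and $d>0$. Suppose that a measure $\mu$ on $[0,r]$ has $g(r)=\beta(L(r)-d)$ and $z_0:=\int F\,d\mu\le\beta F(r)$. Extend $\mu$ to $(r,\infty)$ with the density*
$$q(p)=\frac{\beta F(p)-z(p)}{L(p)},\qquad\text{where}\quad z(p)=\frac{L(r)z_0+\beta\int_r^pF^2}{L(p)}.$$
*Then $g=\beta(L-d)$ on $[r,\infty)$, and $z(p)=\int_{[0,p]}F\,d\mu$ tends to $\beta$. Moreover,*
$$L(r)\big(\beta F(r)-z_0\big)\le L(p)^2q(p)\le L(r)+m.$$

For $m>0$, define the scale-invariant quantities
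$$\Phi(F)=\int(L-\kappa m)^+J\,dF,\qquad\delta(F)=\kappa-\Phi(F).$$
Apply part (b) with $L(r)=d=\kappa m$, starting from the zero measure. We call the result the *equalizing measure* of $F$. It has $g=\beta(L-\kappa m)^+$, so $D\ge0$. By part (a), its mass is $\beta(1+\Phi(F))=1-\beta\delta(F)$. Thus $\delta(F)$ measures how much probability the designer has to spare.

**Lemma 3.2.** *There are a distribution $F^*$ of mean $1$ and a continuous function $\psi\ge0$ on $[0,\infty)$ with the following properties. Write $F^*_\sigma(x)=F^*(x/\sigma)$.*

(a) *$F^*$ has an atom of mass $a\in(0,1)$ at zero. Its remaining mass has a smooth, strictly positive density on an interval $[b_1,b_2]$, where $b_1>b_0:=\kappa/a$. Also $\delta(F^*)=0$.*

(b) *$\psi(\ell)\to\infty$ as $\ell\to\infty$. For each $\ell'<b_1/b_0$, the ratio $\psi(\ell)/\ell$ is bounded away from zero on $(0,\ell']$.*

(c) *Every $F$ with $m>0$ satisfies*
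$$\delta(F)\ge\int\psi\Big(\frac{L(s)}{\kappa m}\Big)\,dF(s)\qquad\text{and}\qquad\delta(F)\ge c\,\Big(\frac{W(F,F^*_m)}{m}\Big)^2.$$

Both lemmas are proved in Appendix A.

### 3.2 Pricing with a Hint of the Scale

Fix $R_0\ge\max(10,2b_2)$ such that $\psi\ge100$ on $[R_0,\infty)$. Put
$$C_1=4R_0,\qquad X=\mathbb E(S-C_1m)^+\le m.$$
Call $F$ *$\zeta$-extremal* if $F(b_1\sigma/2)\le a+\zeta$ and $F(b_2\sigma)\ge0.9$ for some $\sigma>0$. This notion is needed only in Section 5.

**Lemma 3.3.** *For every $\varepsilon\in(0,1)$ there are constants $c,C,N_0$ and a rule that maps a hint $t\ge0$ and $N_0$ seller samples to a random price. For all $F$, $b$ and $t$, its surplus $D_t$ satisfies:*

(i) *If $F(t)<0.9$, then $D_t(b)\ge-Cm$.*

(ii) *If $F(t)\ge0.9$ and $\max(m,b)\ge\varepsilon t$, then $D_t(b)\ge c\,(X+t\,\mathbf 1[b\ge C_1m])$.*

(iii) *For each $\zeta>0$ there is $c_\zeta>0$ such that, in case (ii), $D_t(b)\ge c_\zeta b$ unless $F$ is $\zeta$-extremal.*

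Section 4 proves this lemma. The hint will come from an empirical quantile, for which we need the following bounds.

**Lemma 3.4.** *Let $0<\zeta\le1/20$, and let $T$ be the $\lceil\zeta n\rceil$-th largest of $n$ seller samples. Then $\Pr[F(T)<0.9]\le e^{-n/200}$. For $x\ge2m/\zeta$,*
$$\Pr[T>x]\le\frac{2}{\zeta n},\qquad\mathbb E[T;\,T>x]\le\frac{8}{\zeta^2n}\,\mathbb E(S-x/2)^+.$$

*Proof.* Let $x_0=\min\{s:F(s)\ge0.9\}$, so that $\Pr[S\ge x_0]\ge0.1$. If $F(T)<0.9$, then fewer than $n/20$ samples are at least $x_0$. Hoeffding's inequality gives the first bound.

For $s\ge x$, Markov's inequality gives $\Pr[S>s]\le\zeta/2$. Chebyshev's inequality then gives $\Pr[T>s]\le4\Pr[S>s]/(\zeta^2n)$. The case $s=x$ is the second bound. For the third, integrate over $s$ and use $\mathbb E[S;S>x]\le2\,\mathbb E(S-x/2)^+$. ∎

**Mechanism 1** (parameters $n$ and $k$).

1. Let $T$ be the $\lceil n/20\rceil$-th largest of $n$ seller samples.
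2. Let $U$ be the smallest of $k$ buyer samples.
3. Run the rule of Lemma 3.3 on fresh seller samples, with $\varepsilon=1/(100C_1)$ and hint $t=\max(T,100U)$.

*Proof of Theorem 3.1.* We may assume $c\le1/12$ in Lemma 3.3. Let $\mathcal E$ be the event $F(t)<0.9$. In every realization,
$$\begin{aligned}D_t(B)\ \ge\ &\frac m{12}\mathbf 1[B<m/10]+c\,\mathbf 1[\mathcal E^c]\Big(X+t\,\mathbf 1[B\ge\max(C_1m,\varepsilon t)]\Big)\\&-Cm\,\mathbf 1[\mathcal E]-B\,\mathbf 1[\max(m,B)<\varepsilon t].\end{aligned}\tag{2}$$
Indeed, if $B<m/10$, then (1) gives $D_t(B)\ge m/6$. Otherwise (i) or (ii) applies, or else $\max(m,B)<\varepsilon t$ and (1) gives $D_t(B)\ge m/4-B$. We now bound the expectation of each term.

*The hint is too small.* On $\mathcal E$ we have $F(T)<0.9$. We also have $t<10m$ by Markov's inequality, so $U<m/10$. Hence
$$\Pr[\mathcal E]\le k\,e^{-n/200}\Pr[B<m/10].$$

*The hint is too large.* Distinguishing $t=T$ from $t=100U$, we get
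$$B\,\mathbf 1[\max(m,B)<\varepsilon t]\le T\,\mathbf 1[T>m/\varepsilon]+B\,\mathbf 1[B<U,\ U>C_1m].$$
By Lemma 3.4, the first term has expectation at most $3200X/n$. For the second, put
$$Y=\mathbb E[U;\ B>U,\ B>C_1m].$$
Exchange $B$ with the $j$-th buyer sample. The event $\{B<U,\ U>C_1m\}$ becomes the event that sample $j$ is strictly smaller than the other $k$ buyer values, all of which exceed $C_1m$. These $k$ events are disjoint. On each of them, sample $j$ equals $U$, and $B>\max(U,C_1m)$. So the second term has expectation at most $Y/k$.

*The gains.* For large $n$, the event $\{F(T)\ge0.9,\ T\le m/\varepsilon\}$ has probability at least $1/2$, and it is independent of the buyer values. On this event $\mathcal E$ fails and $\varepsilon t\le\max(m,U)$. Since $t\ge U$, the second term of (2) has expectation at least $\frac c2(X+Y)$.

Altogether,
$$\mathrm{ALG}-\beta\,\mathrm{OPT}\ge\Big(\frac1{12}-Cke^{-n/200}\Big)m\Pr[B<m/10]+\Big(\frac c2-\frac{3200}n\Big)X+\Big(\frac c2-\frac1k\Big)Y.$$
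Choose $k\ge2/c$, and then $n$ large. All three coefficients are then nonnegative, and neither choice depends on the instance. ∎

## 4 From Polynomials to Mechanisms

This section proves Lemma 3.3. We use a fallback price $Q$, the 80th smallest of 99 fresh seller samples. Exchangeability and Markov's inequality give
$$\Pr[S\le Q]\ge0.8,\qquad\Pr[Q>s]\le5\Pr[S>s].$$
For any random price $p$ independent of $S$ we have $g(b)\ge b\Pr[S\le p]-m-\mathbb Ep$. So for $H\ge0$, the price $\max(H,Q)$ has
$$g(b)\ge0.8b-H-6m.\tag{3}$$

If $t=0$, the rule posts $Q$, and (3) gives (i). If $F(0)\ge0.9$, Chebyshev's inequality gives $\Pr[Q=0]\ge0.9$. Then $D(b)\ge0.07b+0.26m$, which gives (ii) and (iii). For $t>0$ we rescale, and assume from now on that $t=1$.

### 4.1 Polynomial Policies

Put $h=\varepsilon/10^5$ and $H=300R_0$. Let $\mathcal P$ be the set of distributions on $[0,H]$. It is compact under $W$, which induces weak convergence. Let $\bar F\in\mathcal P$ be the law of $\min(S,H)$, and let $\bar m$ be its mean. Define
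$$\Sigma=[\varepsilon/2000,\,40],\qquad Z=\{F^*_\sigma:\sigma\in\Sigma\}\subset\mathcal P,\qquad\rho=\rho(\bar F)=\operatorname{dist}(\bar F,Z)^2.$$

An *action* is either a price in $[h,H)$ or the symbol $\top$, which means posting $\max(H,Q)$. A *policy* is a bounded measurable function on actions, read as a density on $[h,H)$ and a weight on $\top$, with total mass one. Policies may take negative values, and $g$ extends to them linearly. Changing a policy by $\theta$ in supremum norm changes $D(b)$ by at most $C\theta b$. The *uniform policy* is the constant one.

A *polynomial* on $\mathcal P$ is a map
$$\bar F\mapsto\int K(s_1,\dots,s_n)\,d\bar F(s_1)\cdots d\bar F(s_n),$$
where the kernel $K$ is bounded and measurable. The kernel may also depend on an action. Polynomials are closed under sums, products and integration over actions. A *polynomial policy* is a polynomial whose value at every $\bar F$ is a policy.

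**Lemma 4.1.** *Let $P$ be a polynomial policy with $P(\bar F)\ge c>0$ at every action, for all $\bar F\in\mathcal P$. Then a rule with finitely many seller samples draws an action whose law is exactly $P(\bar F)$.*

*Proof.* Let $K$ be a kernel of degree $n$. We may assume that each $K(s_1,\dots,s_n)$ has total mass one: add the appropriate multiple of the uniform policy, which has expectation zero.

Take $N$ truncated samples, and average $K$ over all $n$-tuples of distinct indices. This average has total mass one and expectation $P(\bar F)$. The average over all $n$-tuples is the value of $P$ at the empirical distribution, so it is at least $c$. The two averages differ by at most $n^2\|K\|_\infty/N$. For large $N$, the first average is therefore a probability distribution for every sample. Draw the action from it. ∎

The next lemma says that, along $Z$, smooth functions of the scale have exactly unbiased estimators from one sample. Here $C^{1,1}$ denotes the functions with a Lipschitz derivative.

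**Lemma 4.2.** *There is a bounded linear map $f\mapsto k_f$ from $C^{1,1}(\Sigma)$ to the Lipschitz functions on $[0,H]$ such that $\int k_f\,dF^*_\sigma=f(\sigma)$ for every $\sigma\in\Sigma$.*

*Proof.* Let $w=\log(b_2/b_1)$. On the event $S>0$ under $F^*$, the variable $\log(b_2/S)$ has a smooth density $\omega$ on $[0,w]$, with $\omega(0)>0$. Extend $\omega$ by zero. Its distributional derivative is $\omega(0)(\delta_0-\tau)$, where $\delta_0$ is a unit atom at zero and $\tau$ is a finite signed measure on $(0,w]$. For large $\theta$ we have $\int e^{-\theta v}\,d|\tau|(v)<1$. Hence the convolution series $\sum_{j\ge0}\tau^{*j}$ converges in total variation on bounded intervals.

Extend $x\mapsto f(e^x)$ to the left by a cubic on an interval of length one, and then by zero, so that the result $\tilde f$ is $C^{1,1}$ on $(-\infty,\log40]$. Put
$$K=\omega(0)^{-1}\,\tilde f'*\sum_{j\ge0}\tau^{*j}.$$
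Then $K$ is Lipschitz and vanishes far to the left, and $(K*\omega)'=\tilde f'$. So $K*\omega=\tilde f$.

Extend $K$ by a constant to the right, and set $k_f(s)=K(\log(s/b_2))$ and $k_f(0)=0$. Then $\int k_f\,dF^*_\sigma=(K*\omega)(\log\sigma)=f(\sigma)$. Every step is linear and bounded. ∎

### 4.2 Local Policies

**Lemma 4.3.** *Every $F_0\in\mathcal P$ has an open neighborhood $O$, a polynomial policy $P$ and constants $c,C>0$ with the following property. Whenever $\bar F\in O$, we have $P(\bar F)\ge c$, and the surplus of $P(\bar F)$ against the untruncated distribution $F$ satisfies*
$$D(b)\ge-Cm+c\rho b\qquad\text{if }F(1)<0.9,\tag{4}$$
$$D(b)\ge c\,\big(X+\mathbf 1[b\ge C_1m]+\rho b\big)\qquad\text{if }F(1)\ge0.9\text{ and }\max(m,b)\ge\varepsilon.\tag{5}$$

Away from $Z$ there is strict slack, and a constant policy works. Near $Z$ we modify the equalizing measure and apply Lemma 4.2 to its denominators. The proof is in Appendix B.

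### 4.3 Gluing the Local Policies

*Proof of Lemma 3.3.* Moments generate the topology of $\mathcal P$. So for each $F_0$ there is a smooth function $\phi$ of finitely many moments, with values in $[0,1]$, that equals $1$ near $F_0$ and vanishes outside the neighborhood given by Lemma 4.3. By compactness we can choose finitely many triples $(O_i,P_i,\phi_i)$, $1\le i\le I$, such that at each point of $\mathcal P$ some $\phi_i$ equals $1$. We may use the same constants $c,C$ for all $i$.

Approximate $\phi_i$, as a function of the moments, in $C^2$ by an ordinary polynomial $\tilde\phi_i$. The residual $f_i(\sigma)=(\phi_i-\tilde\phi_i)(F^*_\sigma)$ is then small in $C^2(\Sigma)$. Set
$$v_i(\bar F)=\tilde\phi_i(\bar F)+\int k_{f_i}\,d\bar F.$$
By Lemma 4.2, $v_i$ is a polynomial that equals $\phi_i$ on $Z$. Both $v_i$ and $\phi_i$ are Lipschitz in $W$. If the approximation is good enough, it follows that
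$$|v_i-\phi_i|\le\min(1/8,\ C\sqrt\rho)\quad\text{on }\mathcal P.$$

Let $s(v)=3v^2-2v^3$. This function maps $[-1/8,9/8]$ into $[0,1]$ and satisfies $s(1-v)=1-s(v)$. For $|v|\le1/8$ it also satisfies $s(v)\le4v^2$. Let $\chi_i$ be the $j$-th iterate of $s$ applied to $v_i$, where $j\ge1$. Then $\chi_i$ is a polynomial with values in $[0,1]$, and
$$|\chi_i-\phi_i|\le\theta_j\,\rho\quad\text{wherever }\phi_i\in\{0,1\},\qquad\text{with }\theta_j\to0\text{ as }j\to\infty.$$

Define
$$w_i=\chi_i\prod_{l<i}(1-\chi_l),\qquad w_0=\prod_{l=1}^I(1-\chi_l),\qquad P=w_0P_1+\sum_{i=1}^Iw_iP_i.$$
The weights are nonnegative and sum to one, so $P$ is a polynomial policy.

Fix $F$. Call an index *bad* if it is $0$ or if $\bar F\notin O_i$. The bad indices have total weight at most $(I+1)\theta_j\rho$. Their policies are bounded independently of $j$, so each has surplus at least $-Cb$. The other policies satisfy Lemma 4.3. For large $j$, the loss from the bad indices is absorbed by the terms $c\rho b$. Hence $P\ge c/2$ on all of $\mathcal P$, and $P$ satisfies (4) and (5) for all $F$, with $c/2$ in place of $c$.

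Lemma 4.1 implements $P$, which proves (i) and (ii). Finally, if $\bar F$ lies in a small enough neighborhood of $Z$, then $F$ is $\zeta$-extremal. For all other $F$, the quantity $\rho$ is bounded below, and (5) gives (iii). ∎

## 5 Mechanisms with Samples from the Seller Only

Let $\beta_N$ be the supremum of the ratios of mechanisms that use $N$ seller samples and no information about the buyer.

### 5.1 Small Sample Regime

Put $G(w)=(0.64-0.18/w)^+$ for $0<w<1$.

**Mechanism 2.**

1. Draw $\xi>0$ with $\Pr[\xi\le w]=\Pr[\xi\ge1/w]=G(w)$ for $0<w<1$. The remaining probability $0.08$ is at $\xi=1$.
2. Given two seller samples $s_1\le s_2$, post the price $s_1+\xi\,(s_2-s_1)$.

**Theorem 5.1.** *Mechanism 2 has ratio at least $0.64$.*

The proof is elementary and appears in Appendix C.

### 5.2 Asymptotic Analysis

**Theorem 5.2.** *For every $N\ge1$ we have $\beta-\beta_N\ge c\,a^N/N$. Moreover, $\lim_{N\to\infty}(\beta-\beta_N)^{1/N}=a$.*

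*Proof.* **Impossibility.** Let $\nu=J\,dF^*$ on $[b_1,b_2]$, with $J$ and $L$ computed from $F^*$. Add an atom of mass $1/M$ at a large value $M$, and call the resulting measure $\nu_M$. The buyer's distribution is $\nu_M/|\nu_M|$. Since $\Gamma_M(p)/M\le F^*(p)$, Lemma 3.1(a) and $\Phi(F^*)=\kappa$ give
$$\int\Gamma_b(p)\,d\nu_M(b)\le1\ \text{ for all }p,\qquad\beta\int(L-\kappa)\,d\nu_M\to\beta(\kappa+1)=1\ \text{ as }M\to\infty.\tag{6}$$
The price $0$ is covered because it is equivalent to any price in $(0,b_1)$.

Fix a mechanism. Choose $x>0$ such that, when all samples are zero, the price is below $x$ with probability at least $1/2$. Scale the instance above by $\sigma>x/b_1$. Then move seller mass $a/(N+1)$ from $0$ to $x$.

This change does not increase any $\Gamma_b(p)$. At prices below $x$, it multiplies the gain from trade by $N/(N+1)$. Such a price is posted with probability at least
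$$\tfrac12\Big(\frac{aN}{N+1}\Big)^N\ge\frac{a^N}{2e}.$$
As $\sigma\to\infty$, the effect of the change on $m/\sigma$ and $\mathrm{OPT}/\sigma$ vanishes. So by (6), as $\sigma,M\to\infty$,
$$\frac{|\nu_M|}{\sigma}\,(\mathrm{ALG}-\beta\,\mathrm{OPT})\le-\frac{a^N}{2e(N+1)}+o(1).$$
Since $|\nu_M|\,\mathrm{OPT}/\sigma$ stays bounded, the first claim follows.

**Mechanism.** Fix $\zeta\in(0,1/20]$. Put $A=2b_2/b_1$ and $\varepsilon=\zeta/(2AC_1)$. Let $T$ be the $j$-th largest of $n$ seller samples, where $j=\lceil\zeta n\rceil$. Run the rule of Lemma 3.3 with hint $t=AT$, so that $N=n+N_0$.

By (1), the surplus is nonnegative for $b\le m/10$, so fix $b>m/10$. Let $\mathcal E$ be the event $F(t)<0.9$. Let $\iota=0$ if $F$ is $\zeta$-extremal and $\iota=1$ otherwise. After decreasing the constants, Lemma 3.3 and (1) give
$$D_t(b)\ge\mathbf 1[\mathcal E^c]\,(cX+\iota\,c_\zeta b)-Cm\,\mathbf 1[\mathcal E]-t\,\mathbf 1[t>m/\varepsilon].$$
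By Lemma 3.4, $\Pr[\mathcal E]\le e^{-n/200}$, and the last term has expectation $O(X/n)$. For large $n$, therefore,
$$\mathbb E D_t(b)\ge\iota\,c_\zeta m/20-Cm\Pr[\mathcal E].$$

If $\iota=1$, this is nonnegative for large $n$. If $\iota=0$, with scale $\sigma$, then $\mathcal E$ implies $t<b_2\sigma$, that is, $T<b_1\sigma/2$. Hence $\Pr[\mathcal E]\le\binom nj(a+\zeta)^{n-j}$. Since $m\le\mathrm{OPT}$, we conclude that
$$\beta-\beta_N\le C\binom nj(a+\zeta)^{n-j}.$$
Take $N$-th roots, let $n\to\infty$, and then let $\zeta\to0$. ∎

## A Missing Proofs in Section 3

### A.1 Proof of Lemma 3.1

(a) The function $u=LJ$ has right derivative $u'=FJ-1/L$, and $du'=J\,dF$. At infinity, $u\to1$ and $u'\to0$. Therefore
$$-u'(p)=\int_{b>p}J\,dF,\qquad u(p)=1+\int_{b>p}(b-p)J\,dF.$$
The left side of the claimed identity is thus $-Lu'+Fu$, which equals $1$. Integrating over $p$ gives the second statement.

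(b) Differentiation gives $z'=Fq$ almost everywhere, and $z(r)=z_0$. So $z(p)=\int_{[0,p]}F\,d\mu$, and $g'=Lq+z=\beta F$. Also $z\to\beta$, because $F\to1$. Integration by parts gives
$$L(p)^2q(p)=L(r)\big(\beta F(r)-z_0\big)+\beta\int_{(r,p]}L\,dF,$$
and the last integral lies in $[0,m]$. ∎

### A.2 Proof of Lemma 3.2

**Change of variables.** Rescale $F$ so that $\kappa m=1$. For $\ell>0$, let $x(\ell)=L^{-1}(\ell)$ and $y(\ell)=1/F(x(\ell))$. If $s_0$ is the bottom of the support of $F$, then
$$x(\ell)=s_0+\int_0^\ell y,\qquad m=s_0+\int_0^\infty(y-1).$$
Call a function $y$ *admissible* if it is nonincreasing, right-continuous and at least $1$, and $y-1$ is integrable. Every admissible $y$ comes from a distribution with $s_0=0$. By Fubini's theorem,
$$\Phi(F)=\Phi(y):=\iint_{1<\ell<\ell'}\Big(1-\frac{y(\ell')}{y(\ell)}\Big)\frac{d\ell\,d\ell'}{\ell'^2}.$$
In the variable $u=\log y$, the functional $\Phi$ is concave and the *cost* $\int(y-1)$ is convex.

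Let $V(M)$ be the supremum of $\Phi(y)$ over admissible $y$ of cost at most $M$. Such $y$ satisfy $y-1\le M/\ell$. So the supremum is finite and attained, by Helly's theorem, dominated convergence and Fatou's lemma. The function $V$ is positive and concave on $(0,\infty)$. It is strictly increasing, because replacing $y(\ell)$ by $y(\ell/s)$ with $s>1$ amounts to lowering the limit $1$ in the double integral to $1/s$.

Hence there is a unique $\kappa'>0$ with $V(1/\kappa')=\kappa'$. We prove the lemma with $\kappa'$ and $\beta'=1/(1+\kappa')$ in place of $\kappa$ and $\beta$, and show at the end that they coincide.

**First-order conditions.** Let $M=1/\kappa'$, and let $y^*$ be a maximizer. It has cost exactly $M$. It is therefore constant on $(0,1]$, since otherwise we could lower its cost without changing $\Phi$. In particular, it is bounded. Let $\lambda>0$ be a supergradient of $V$ at $M$. Then $y^*$ maximizes $\Phi(y)-\lambda\int(y-1)$ over all admissible $y$.

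Put $\tilde J(\ell)=\int_\ell^\infty y^*(v)v^{-2}\,dv$ and $K(\ell)=\int_1^\ell1/y^*$. The gradient of this Lagrangian with respect to $u$, at $u^*=\log y^*$, is
$$\varphi=-\lambda y^*\ \text{ on }(0,1),\qquad\varphi=\frac{\tilde J}{y^*}-y^*\Big(\lambda+\frac K{\ell^2}\Big)\ \text{ on }(1,\infty).$$
Define $\psi(\ell)=-\int_0^\ell\varphi$. For every admissible $y$ we have $-\int\varphi u=\int\psi\,d(-u)$.

The perturbation $u^*+\theta\mathbf 1_{(0,\ell)}$ with $\theta\downarrow0$ shows that $\psi(\ell)\ge0$. The perturbation $(1-\theta)u^*$ then shows that $\int\psi\,d(-u^*)=0$. Thus $\psi$ vanishes on the support $\mathcal S$ of $-du^*$. Since $\psi>0$ on $(0,1]$, we have $\mathcal S\subset(1,\infty)$.

**The shape of the maximizer.** On $(1,\infty)$, let $Y=\big(\tilde J/(\lambda+K/\ell^2)\big)^{1/2}$, so that $\varphi$ has the sign of $Y-y^*$. At $\ell\in\mathcal S$ the function $\psi$ has a minimum, which gives $y^*(\ell-)\le Y(\ell)\le y^*(\ell+)$. Since $y^*$ is nonincreasing, it is continuous and equals $Y$ on $\mathcal S$. Consequently $Y$ is $C^1$. At any point where $y^*=Y$, differentiation gives
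$$(\log Y)'=-\frac{y^*}{\ell^3\tilde J}\,(\ell-Ky^*)<0,$$
because $Ky^*\le\ell-1$.

So on any interval in $(1,\infty)$ where $y^*$ is constant, $Y-y^*$ vanishes at most once, and crosses zero downward. It follows that $\mathcal S$ has no gaps. It is bounded because $Y\to0$. It is not a single point because $y^*$ is continuous and nonconstant. Write $\mathcal S=[\ell_1,\ell_2]$.

On $\mathcal S$, the equation $y^*=Y$ shows by induction that $y^*$ is smooth, and its derivative is negative. Moreover $\varphi>0$ on $(1,\ell_1)$, $\varphi<0$ on $(\ell_2,\infty)$, and $\varphi\to-\lambda$. Hence $\psi$ is linear on $[0,1]$, positive on $(0,\ell_1)\cup(\ell_2,\infty)$, and grows linearly at infinity.

Let $F^*$ be the distribution corresponding to $y^*$, rescaled to mean one. Then $a=1/y^*(1)$ and $b_1/b_0=\ell_1>1$. This proves (a) and (b).

**Stability.** Let $F$ have mean $M$, and write $\delta=\delta(F)\le\kappa'$. Put $\Theta=y-y^*-y^*\log(y/y^*)\ge0$. Concavity gives
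$$\Phi(y)-\Phi(y^*)\le\int(\varphi+\lambda y^*)(u-u^*).$$
Since $\int\varphi u^*=0$ and $\int(y-y^*)=-s_0$, this reads
$$\delta\ge\int\psi\,d(-u)+\lambda\int\Theta+\lambda s_0.\tag{7}$$
On $\{L>0\}$, the measure $-du$ corresponds to $d\log F\ge dF$. This gives the first inequality in (c).

Next, $\Theta\ge c\min(|y-y^*|,|y-y^*|^2)$. By (7) and Cauchy–Schwarz, $\int_0^{\ell_2+1}|y-y^*|\le C\sqrt\delta$. Beyond $\ell_2+1$ we have $|y-y^*|=\Theta+u$, and
$$\int_{\ell_2+1}^\infty u=\int(\ell-\ell_2-1)^+\,d(-u)\le C\int\psi\,d(-u).$$
Thus $s_0+\int_0^\infty|y-y^*|\le C\sqrt\delta$. It follows that $\sup|x-x^*|\le C\sqrt\delta$, where $x^*(\ell)=\int_0^\ell y^*$. Finally,
$$W(F,F^*_M)\le s_0+\int\Big|\frac1y-\frac1{y^*}\Big|\,y\,d\ell+\int\big|F^*_M(x^*(\ell))-F^*_M(x(\ell))\big|\,y\,d\ell.$$
The middle term is at most $\int|y-y^*|$. The function $F^*_M$ is Lipschitz on $(0,\infty)$, and the last integrand vanishes for $\ell>b_2M$. So $W(F,F^*_M)\le C\sqrt\delta$, which completes (c).

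**The constant.** Lemma 3.1 holds equally with $\beta'$. By (7), the equalizing measure for $\beta'$ has mass at most one for every $F$ with $m>0$. If $m=0$, price zero is efficient. Hence $\beta\ge\beta'$.

Conversely, (6) uses only Lemma 3.1(a) and part (a) above, so it holds with $\beta',\kappa'$. It shows that against $F^*$ and the buyers defined there, the best price has ratio at most $\beta'+o(1)$. Hence $\beta=\beta'$. ∎

## B Missing Proofs in Section 4

We prove Lemma 4.3. Note that the inequality in (5) implies the one in (4). Both follow from $D(b)\ge c(1+b+m)$, because $X\le m$ and $\rho$ is bounded. Let $m_0$ be the mean of $F_0$.

### B.1 Sellers with Very Small or Large Mean

In each of the following three cases we use the stated policy with weight $0.99$ and the uniform policy with weight $0.01$.

**Case 1: $m_0<\varepsilon/1000$.** Take $O=\{\bar m<\varepsilon/1000\}$, on which $F(1)\ge0.9$. Post a uniform price in $[\varepsilon/10,\varepsilon/5]$. For $b\ge\varepsilon/5$, such prices have $\Gamma_b(p)\ge0.99b-\bar m$, so $g(b)\ge0.9b$. For $b<\varepsilon/5$ and $m\ge\varepsilon$, inequality (1) gives $D(b)\ge m/10$. In both situations $D(b)\ge c(1+b+m)$.

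**Case 2: $m_0>20$ and $F_0(1)\ge0.9$.** Choose $O$ so that $\bar m>20$ and $\bar F(2)>0.85$ on $O$. Post a uniform price in $[2,3]$. Then $g(b)\ge0.8(b-3)$, so $D(b)\ge0.06b+0.26m-2.4\ge c(1+b+m)$.

**Case 3: $m_0>20$ and $F_0(1)<0.9$.** Take the open set $O=\{\bar m>20,\ \bar F(1)<0.9\}$ and play $\top$. By (3), $D(b)\ge0.05b-Cm$, which gives (4). Condition (5) is vacuous.

### B.2 Removing the Truncation

Let $\bar D$ and $\bar\Gamma$ denote the surplus and gain against $\bar F$ when $\top$ is read as the price $H$. Let $\eta$ be the atom of $\bar F$ at $H$. We claim that every nonnegative policy with weight at most $1/50$ on $\top$ satisfies
$$D(b)\ge\bar D(b)+\tfrac18(m-\bar m)-\eta\,b\,\mathbf 1[b\ge H].\tag{8}$$

Prices below $H$ have the same gain against $F$ and $\bar F$, and truncation only increases $L$. This proves (8) for $b<H$. For $b\ge H$, the gain of $\top$ is at least
$$\Gamma_b(H)-5b\Pr[S>b]\ge\bar\Gamma_b(H)-6\eta b-5(m-\bar m).$$
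Here we used $\Gamma_b(H)\ge\bar\Gamma_b(H)-\eta b$ and $b\Pr[S>b]\le m-\bar m+\eta H$. Multiplying the loss by $1/50$ and using $1-\beta\ge0.26$ gives (8).

### B.3 Sellers That Are Not Worst-Case

**Case 4: $\varepsilon/1000\le m_0\le20$ and $F_0\ne F^*_{m_0}$.** By Lemma 3.2, $\delta=\delta(F_0)>0$. Put $d=\kappa m_0$, and compute $L$ from $F_0$.

Take the equalizing measure of $F_0$. By Lemma 3.1(b) it has a bounded density, and its mass beyond $H$ is at most $(d+m_0)/(H-m_0)<1/100$. Move that mass to $\top$, which does not decrease $\bar D$. Spread the spare mass $\beta\delta$ uniformly over the interval $\{d/4\le L\le d/2\}$, which lies in $[h,H)$. A price $p$ in this interval has $p\le m_0+d/2$. So for $b\ge p$,
$$\Gamma_b(p)\ge bL(p)/p\ge b/14.$$

Thus $\bar D(b)\ge\delta b/20$ when $L(b)\ge d/2$, and $\bar D(b)\ge\beta d/2$ otherwise. Also $L(H)/d\ge R_0$, so Lemma 3.2(c) gives $\eta\le\delta/100$. At $F_0$, therefore,
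$$\bar D(b)-\eta\,b\,\mathbf 1[b\ge H]\ge c(1+b).$$

This inequality persists, with a smaller $c$, after mixing in a little of the uniform policy. It also persists near $F_0$. Indeed, $\eta$ is upper semicontinuous in $\bar F$, and for a fixed policy $\bar D(b)$ changes by at most $C(1+b)W(\bar F,F_0)$. Now (8) gives $D(b)\ge c(1+b+m)$.

### B.4 Worst-Case Sellers

**Case 5: $F_0=F^*_\sigma$ with $\varepsilon/1000\le\sigma\le20$.** Put $R=R_0\sigma$ and $r=\gamma\sigma$, where $\gamma\in(b_0,(b_0+b_1)/2)$ will be chosen close to $b_0$. Note that
$$h\le b_0\sigma/4,\qquad b_2\sigma\le R/2,\qquad15R\le H.$$
All statements below hold for $\bar F$ in a small enough neighborhood of $F_0$. Since $F_0$ is continuous on $(0,\infty)$, the convergence $\bar F\to F_0$ is uniform on $[h,R]$.

Let $\hat F$ be the law of $\min(S,R)$, and let $\hat J$ be its function $J$. Its mean $\hat m$ lies in $[\sigma/2,2\sigma]$. Put $d=\kappa\hat m$ and $\hat\delta=\delta(\hat F)$.

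**A rational policy.** Let $\nu_-$ be uniform on $[h,r]$. Let $\nu_+$ have density $3R^3/p^4$ on $[R,H)$ and weight $(R/H)^3$ on $\top$. Set
$$\alpha=\frac{\beta(L(r)-d)}{\int\Gamma_r\,d\nu_-}.$$
At $F_0$ we have $\alpha=\beta(1-b_0/\gamma)$. So by taking $\gamma$ close to $b_0$, we can make $\alpha$ positive and as small as we wish. In particular, assume $\alpha\le\beta/3$.

Extend $\alpha\nu_-$ to $(r,R)$ by Lemma 3.1(b). Call the resulting measure $\mu_0$ and its gain function $g_0$. Define
$$\omega=1-|\mu_0|,\qquad e=z(R)+\omega F(R)-\beta,\qquad\pi=\mu_0+\omega\nu_++\tfrac e6(\nu_--\nu_+).$$
Lemma 3.1(a), applied to $\hat F$, gives
$$z(R)+\omega=1-\int g_0\hat J\,d\hat F.\tag{9}$$
At $F_0$ the integral equals $\beta\kappa$. So there $e=0$ and $\omega=\beta-z(R)=L(R)q(R)>0$. By continuity and the lower bound on $q$ in Lemma 3.1(b), we have $\pi\ge c$ near $F_0$. The weight of $\pi$ on $\top$ is less than $1/50$.

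**The quantity $e$ dominates $\rho$.** We have $g_0=\beta(L-d)$ on $[r,R]$ and $g_0=0$ below $h$. So (9) gives
$$e\ge\beta\hat\delta-\int_{[h,r)}g_0\hat J\,dF-(1-F(R)).$$

For $b\in[h,r]$ we have $g_0(b)\le2\alpha b^2/r$. Near $F_0$ we also have
$$\hat J(b)\le\frac2{a^2b},\qquad\frac b{2b_0\sigma}\le\frac{L(b)}d\le\frac{b_0+2b_1}{3b_0}.$$
By Lemma 3.2(b), $g_0\hat J\le C\alpha\,\psi(L/d)$ on $[h,r]$, with $C$ independent of $\gamma$. Fix $\gamma$ so that $C\alpha\le1/10$ near $F_0$. By Lemma 3.2(c), the integral is then at most $\hat\delta/10$.

Next, $\hat F$ has mass at least $1-F(R)$ at $R$, and $L(R)/d\ge R_0$. Lemma 3.2(c) therefore gives $1-F(R)\le\hat\delta/100$. We conclude that
$$e\ge\hat\delta/2,\qquad\eta\le\hat\delta/100,\qquad\rho\le C\hat\delta.\tag{10}$$
The last bound follows from $W(\bar F,\hat F)\le H(1-F(R))$ and $W(\hat F,F^*_{\hat m})\le C\sqrt{\hat\delta}$.

**The surplus.** Write $\bar D(b)=\Delta(b)+(1-\beta)(\bar m-\hat m)$, where $\Delta=g-\beta(L-d)$ is computed for $\bar F$. Let $\Delta_0$ be the same quantity for the policy $\mu_0+\omega\nu_+$.

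On $[r,R]$ we have $\Delta_0=0$. On $[0,r]$ we have $g_0'\le3\alpha F\le\beta F$, so $\Delta_0$ is nonincreasing there, and hence nonnegative.

For $b>R$, the measure $\mu_0$ contributes gain $g_0(R)+(b-R)z(R)$. The measure $\nu_+$ contributes at least $(1-(R/b)^3)\,\Gamma_b(R)$ per unit of weight. Since $L(R)\ge R/2$, both $L(b)$ and $\Gamma_b(R)$ are at most
$$L(R)+b-R\le L(R)(b/R)^2.$$
These bounds give
$$\Delta_0(b)\ge(b-R)e+\omega L(R)(1-R/b)\qquad(b>R).$$

For $b>R$ we also have $\nu_+([R,b])\le3(1-R/b)$. So removing $\frac e6\nu_+$ costs at most $\frac e2(b-R)^+$. Therefore, for all $b>0$,
$$\Delta(b)\ge\frac e6\int\Gamma_b\,d\nu_-+\frac e2(b-R)^++\omega L(R)(1-R/b)^+.$$

We use the three terms separately.

- For $b\ge b_0\sigma/2$, we have $\int\Gamma_b\,d\nu_-\ge\nu_-([h,b_0\sigma/2])\,F(h)(b-h)\ge cb$. By (10), the first term is then at least $c\rho b$. For smaller $b$ we have directly $\Delta(b)\ge\beta(d-L(b))\ge c$.
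- For $b\ge H$, the second term is at least $\eta b$, by (10).
- For $b\ge2R$, the third term is at least $c$.

Now (8) gives
$$D(b)\ge c\,\big(m-\hat m+\mathbf 1[b\ge2R]+\rho b\big).$$
Since $C_1m\ge2R$ and $m-\hat m=\mathbb E(S-R)^+\ge X$, the policy $\pi$ satisfies the inequality in (5) for all $b$.

**Making the policy polynomial.** The formula for $\pi$ is built from polynomials in $\bar F$ and from the reciprocals of the linear functionals
$$\Lambda=L(p)\quad(r\le p\le R)\qquad\text{and}\qquad\Lambda=\int\Gamma_r\,d\nu_-.$$
Each $\Lambda$ is Lipschitz in $W$, and is bounded away from zero near $F_0$. For each we choose a Lipschitz polynomial $\Lambda^\dagger$ that equals $1/\Lambda$ on the part of $Z$ near $F_0$.

- For $\Lambda=L(p)$, apply Lemma 4.2 to the function $s\mapsto1/\int_0^pF^*_s$. This function is bounded in $C^{1,1}(\Sigma)$ uniformly in $p$, because $F^*$ is Lipschitz on $(0,\infty)$. The resulting kernel is measurable in $p$, by its explicit formula.
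- For $\Lambda=\int\Gamma_r\,d\nu_-$, take the constant $1/(ar)$. It is correct at $F^*_s$ whenever $b_1s>r$.

Put $u=1-\Lambda\Lambda^\dagger$. It is Lipschitz and vanishes on $Z$ near $F_0$, so $|u|\le C\sqrt\rho$ near $F_0$. Replace each $1/\Lambda$ in the formula for $\pi$ by the polynomial
$$\Lambda^\dagger(1+u+u^2)=\frac{1-u^3}{\Lambda}.$$

The result $P$ is a polynomial on all of $\mathcal P$. It has total mass one, because $\omega$ is defined as the remaining mass. Near $F_0$ we have $\|P-\pi\|_\infty\le C\rho^{3/2}$, so the surplus changes by at most $C\rho^{3/2}b$. On a small enough neighborhood, this error is absorbed by the term $c\rho b$, and $P\ge c/2$. This completes the proof of Lemma 4.3. ∎

## C Missing Proofs in Section 5

We prove Theorem 5.1. The seller's value and the two samples are exchangeable. So fix three values $x\le y\le z$ and a buyer value $b$. Let each of the three values in turn be the seller's, with the other two as samples. Let $f$ be the sum of the three expected welfares minus $0.64$ times the sum of the three optimal welfares. It suffices to show that $f\ge0$.

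Welfare is upper semicontinuous in the values and the price, so we may assume that $x,y,z,b$ are distinct. If $b<x$, there is no loss. Otherwise, subtracting $x$ from all four values shifts the prices by the same amount and does not increase $f$. So assume $x=0$. The prices offered to the sellers $0$, $y$ and $z$ are then $y+\xi(z-y)$, $z\xi$ and $y\xi$, respectively.

**Case $b<y$.** The total welfare is at least $y+z\ge\frac23(b+y+z)$.

**Case $y<b<z$.** Scale so that $b=1$. Then
$$f=y+0.36z-1.28+G\Big(\frac{1-y}{z-y}\Big)+(1-y)\big(G(1/z)-G(y/z)\big).$$

Suppose $y\ge1/2$. Drop the last term, which is nonnegative, and use $G(w)\ge2(1-y)(0.64-0.18/w)$. This gives $f\ge0.08y$.

Suppose $y<1/2$. We may assume $z<4$, since otherwise $0.36z>1.28$. Use $G(w)\ge0.64-0.18/w$ for the two positive $G$-terms, together with $\frac{z-y}{1-y}\le z+2y(z-1)$. This gives
$$f\ge y(0.72-0.18z)-(1-y)G(y/z).$$
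If $G(y/z)=0$, we are done. Otherwise the right side equals $y(0.72-0.18z)-(1-y)(0.64-0.18z/y)$. This expression increases in $z$. At $z=1$ it equals $(1.18y^2-0.82y+0.18)/y$, which is positive because the quadratic has negative discriminant.

**Case $b>z$.** Scale so that $z=1$. The symmetry of $\xi$ under inversion gives
$$f=0.08b+1-b\,G\Big(\frac{1-y}{b-y}\Big)-(b-y)G(1/b)-(1-y)G(y)-(b-1)G(y/b).$$
By the AM–GM inequality, $G(w)\le0.04+w/2$. Apply this to the first two $G$-terms, and use $\frac{b(1-y)}{b-y}\le1-\frac{y(b-1)}b$. We obtain
$$f\ge0.54y-(1-y)G(y)-(b-1)G(y/b).$$

If $G(y)=0$, both subtracted terms vanish. Otherwise put $v=0.64y-0.18>0$, so that $G(y)=v/y$. Then
$$(b-1)G(y/b)=\frac{(b-1)\big(v-0.18(b-1)\big)^+}{y}\le\frac{v^2}{0.72y}.$$
Hence
$$f\ge\frac{0.44y^2-0.36y+0.0972}{0.72y}>0,$$
again because the discriminant is negative. ∎
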